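\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{Ex}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\del}{\backslash}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Superfluous subsets of finite sets of excluded minors]
{Superfluous subsets of arbitrary finite sets of excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Mayhew, and Van Zwam call a subset of a set of excluded minors
\emph{superfluous} if ceasing to exclude it admits only finitely many new
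$3$-connected matroids. They found the superfluous subsets of six particular
sets. We characterize the superfluous subsets of every finite set of matroids,
and deduce that the property is decidable. When the excluded minors have at most
$n$ elements, the largest size that a new matroid can have is a tower of
$n/2+O(1)$ twos with $n$ on top. The main tool is an unavoidable-minors theorem
for $3$-connected matroids that retains a prescribed minor.
\end{abstract}

\maketitle

\section{Introduction}

For a set $\cE$ of matroids, write $\ex(\cE)$ for the class of matroids in which
no member of $\cE$ appears, up to isomorphism, as a minor. Given
$\cE'\subseteq\cE$, we call the $3$-connected members of
$\ex(\cE-\cE')-\ex(\cE)$ the \emph{exceptions} of $\cE'$. Following Hall,
Mayhew, and Van Zwam \cite{HMZ}, we say that $\cE'$ is \emph{superfluous} if it
has finitely many exceptions up to isomorphism. For instance, Seymour's Splitter
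Theorem \cite{Sey80} shows that $\{F_7\}$ is superfluous in
$\{U_{2,4},F_7,F_7^*\}$, and Geelen, Oxley, Vertigan, and Whittle \cite{GOVW}
showed that $\{P_8,P_8^=\}$ is superfluous among the excluded minors for
$\GF(4)$.

The superfluous subsets are determined in \cite{HMZ} for six sets: the excluded
minors for binary, regular, ternary, quaternary, sixth-roots-of-unity, and
near-regular matroids. Each set is handled by its own case analysis, and further
sets, such as the excluded minors for $2$-regular matroids \cite{BOSW}, have
been found since. The Splitter Theorem can confirm that a subset is superfluous,
but a search based on it never ends if the subset is not. In this article we
give a finite criterion that applies to every finite set $\cE$, with no
assumption of representability or connectivity.

The criterion involves four kinds of structure. One is a \emph{fan}: a sequence
of distinct elements whose consecutive triples are alternately triangles and
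triads. Another is a set of \emph{clones}: a set whose permutations are all
automorphisms. By a \emph{paddle} we mean a family of disjoint triads
$\{a_i,b_i,c_i\}$ such that $\{a_i,b_i,a_j,b_j\}$, $\{a_i,c_i,a_j,c_j\}$, and
$\{b_i,c_i,b_j,c_j\}$ are circuits whenever $i\ne j$, as in $M(K_{3,t})$. This
is a special case of the paddles of \cite{OSW}. The fourth structure is the
following.

\begin{definition}
Disjoint pairs $P_i=\{a_i,b_i\}$, for $i\in[t]=\{1,\dots,t\}$, are the
\emph{legs} of a \emph{spike-like family} in $M$ if the union of any two is both
a circuit and a cocircuit. Let $K$ be the set of elements in no leg. For
$I\subseteq[t]$, put $T_I=\{b_i: i\in I\}\cup\{a_i:i\notin I\}$, and define the
\emph{profile}
\[\pi_I=\{Y\subseteq K: T_I\text{ is dependent in }M/Y\}.\]
The family is \emph{symmetric} if $\pi_I$ depends only on $|I|$, and we then
write $\pi_{|I|}$ for it. A symmetric family is \emph{$n$-recurrent} if
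$t\ge n+2$ and the block formed by the last $\lfloor n/2\rfloor$ terms of
$(\pi_0,\dots,\pi_t)$ also occurs at an earlier position.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\ge4$, let $\cE$ be a set of matroids with at most $n$ elements each, and
let $\cE'\subseteq\cE$. Then $\cE'$ fails to be superfluous if and only if it
has an exception $M$ such that $M$ or $M^*$ has one of the following:
\begin{enumerate}[\rm(i)]
\item a set $S$ of clones with $|S|\ge r(S)+n$;
\item a fan with at least $6n+4$ elements;
\item a paddle with at least $n+4$ triads;
\item an $n$-recurrent spike-like family.
\end{enumerate}
Moreover, $M$ can be chosen so that either one of {\rm(i)--(iii)} holds and
$|E(M)|=O(n)$, or {\rm(iv)} holds and $|E(M)|\le 2^{2^{O(n)}}$. In particular,
it is decidable whether a given subset of a given finite set of matroids is
superfluous.
\end{theorem}

Put $\exp^0(x)=x$ and $\exp^{j+1}(x)=2^{\exp^j(x)}$. We call a function
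\emph{elementary} if, for some fixed $j$, it is at most $\exp^j$ of the sum of
its arguments. The running time of the algorithm given by Theorem
\ref{thm:main} is elementary. The exceptions of a superfluous subset, on the
other hand, can be far larger than any elementary bound. Let $h(n)$ be the
greatest size of an exception, over all superfluous subsets of all sets of
matroids with at most $n$ elements each.

\begin{theorem}\label{thm:size}
There is a constant $c$ such that, for all sufficiently large $n$,
\[\exp^{\lfloor n/2\rfloor-9}(n)\le h(n)\le\exp^{\lfloor n/2\rfloor+c}(n).\]
\end{theorem}

Over a finite field the situation is simpler.

\begin{corollary}\label{cor:field}
In Theorem {\rm\ref{thm:main}}, suppose that every matroid in $\ex(\cE-\cE')$ is
$\GF(q)$-representable. Then {\rm(iv)} can be replaced by ``a spike-like family
with $(q-1)(n+q)$ legs'', and $M$ can be chosen with $O(q(n+q))$ elements. If
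$\cE'$ is superfluous, then the size of its exceptions is bounded by an
elementary function of $n$ and $q$.
\end{corollary}

These results rest on a structure theorem. Ding, Oporowski, Oxley, and Vertigan
\cite{DOOV} proved that a large $3$-connected matroid has, up to duality, a
large line, wheel, whirl, spike, or $M(K_{3,t})$ as a minor. Chun, Oxley, and
Whittle \cite{COW} showed how to keep one specified element in such a minor, and
Chun and Oxley \cite{CO} kept two elements of a binary matroid. We need to keep
a whole minor.

\begin{definition}
Let $(K,P_1,\dots,P_t)$ be a partition of the ground set of a matroid $A$, where
$|K|\ge4$, and where the \emph{petals} $P_i$ all have the form $\{b_i\}$, all
have the form $\{a_i,b_i\}$, or all have the form $\{a_i,b_i,c_i\}$. To
\emph{remove} a petal is to contract $a_i$, if present, and delete its other
elements. For $I\subseteq[t]$, let $P_I=\bigcup_{i\in I}P_i$, and obtain $A_I$
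by removing the petals with indices outside $I$. We call $A$ an \emph{array} of
\emph{order} $t$ if every $A_I$ is $3$-connected and, whenever $|I|\ge2$, the
petals of $A_I$ form a structure of one fixed kind: a set of clones; a fan
$(b_i,a_i,b_j,a_j,\dots)$ that has increasing indices and starts with a
triangle; a paddle; or a spike-like family. The \emph{core} of $A$ is
$A_\emptyset$. We also call $A^*$ an array, with core $(A_\emptyset)^*$.
\end{definition}

\begin{theorem}\label{thm:array}
There is an elementary function $f$ with the following property. Let $N$ be a
matroid with $n\ge4$ elements, and let $M$ be a $3$-connected matroid with an
$N$-minor and at least $f(n,t)$ elements. Then some minor of $M$ is an array of
order $t$ whose core has an $N$-minor and at most $28(n+6)$ elements. If $N$ is
$3$-connected, then $28(n+6)$ can be replaced by $n+168$.
\end{theorem}

Our terminology follows Oxley \cite{Oxley}. Section \ref{sec:basis} collects
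tools for working relative to a basis, and Section \ref{sec:find} uses them to
find arrays. That section does not rely on \cite{DOOV}, but it borrows the idea
of applying Ramsey's Theorem to rows and columns. It also adapts blocking
sequences \cite{GGK,GHW}, and the study of matroids that are minimal with a
given restriction \cite{LOR}. In Section \ref{sec:grow} we enlarge each of the
four structures without creating small minors; for fans the construction is that
of \cite{HMZ}. Section \ref{sec:large} constructs superfluous subsets with very
large exceptions, and Section \ref{sec:final} assembles the proofs.

\section{Working with a fixed basis}\label{sec:basis}

We write $X+e$ for $X\cup\{e\}$. The connectivity function
$\lambda(X)=r(X)+r^*(X)-|X|$ is submodular, and does not increase in minors. So
if a matroid has a $3$-connected minor with ground set $K$, and
$\lambda(X)\le1$, then $X$ or its complement has at most one element in $K$.
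For disjoint sets $U$ and $W$, let $\kappa(U,W)$ be the least value of
$\lambda(X)$ with $U\subseteq X\subseteq E-W$. Tutte's Linking Theorem says that
some minor on $U\cup W$ has $\lambda(U)=\kappa(U,W)$. Bixby's Lemma says that if
$e$ is an element of a $3$-connected matroid $M$, then $\si(M/e)$ or
$\co(M\del e)$ is $3$-connected. Both are in \cite[Chapter 8]{Oxley}. We also
need two theorems of Lemos and Oxley.

\begin{theorem}[\cite{LO01}]\label{thm:LO1}
Let $e$ be an element of a connected matroid $M$ with at least two elements. If
the largest circuit and cocircuit containing $e$ have sizes $c$ and $c^*$, then
$|E(M)|\le(c-1)(c^*-1)+1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LO03}}]\label{thm:LO2}
Let $M_0$ be a non-empty minor of a $3$-connected matroid $M$. Suppose that
$M_0$ has $k_1$ components, and is built from $k_2$ $3$-connected matroids by
direct sums and $2$-sums. Then $M$ has a $3$-connected minor that has $M_0$ as a
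minor, and has at most $|E(M_0)|+22(k_1-1)+5(k_2-1)$ elements.
\end{theorem}

Since $k_1\le k_2\le|E(M_0)|$, this bound is at most $28|E(M_0)|$.

\begin{lemma}\label{lem:same}
Let $M'$ be a minor of $M$, and let $W\subseteq E(M')$. If
$\lambda_{M'}(W)=\lambda_M(W)$, then $M'|W=M|W$ and $(M')^*|W=M^*|W$. Hence $M$
and $M'$ have the same circuits, cocircuits, and values of $\lambda$ inside $W$.
\end{lemma}

\begin{proof}
Neither $r(W)$ nor $r^*(W)$ increases in a minor, so both are unchanged. Thus
the contracted set is skew to $W$ in $M$, and the deleted set is skew to $W$ in
$M^*$.
\end{proof}

Now fix a basis $B$ of a matroid $M$ on $E$. The elements of $B$ are
\emph{rows}, and the other elements are \emph{columns}; duality interchanges the
two. A row is \emph{adjacent} to a column if it lies in the fundamental circuit
of that column. For $Z\subseteq E$, put
\[M[Z]=M/(B-Z)\del(E-B-Z).\]
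Then $B\cap Z$ is a basis of $M[Z]$, with the same adjacencies as in $M$. Every
minor of $M$ is of this form for a suitable basis. A set $X$ has $\lambda(X)=0$
exactly when no element of $X$ has a neighbour outside $X$.

An element $e\notin K$ is \emph{attached} to $K$ if it has a neighbour in $K$,
that is, if it is neither a loop nor a coloop of $M[K+e]$. Two elements are
parallel, or in series, \emph{over} $K$ if they are so in the minor obtained by
adding them to $K$ in $M[K]$. Columns $b$ and $b'$ that are attached to $K$ and
parallel over $K$ are \emph{twins} over $K$. In that case $(B-K)\cup\{b,b'\}$
contains a unique circuit $C$, and $C\cap Z$ is a circuit of $M[Z]$ whenever
$Z\supseteq K\cup\{b,b'\}$. We say that the rows in $C$ \emph{distinguish} $b$
from $b'$. Thus a row $a\notin K$ distinguishes them exactly when they are not
twins over $K+a$. Twin rows, and the columns that distinguish them, are defined
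dually.

A set $S\subseteq E-K$ is \emph{well attached} to $K$ if all its elements are
attached to $K$, and no element of $K$ is, over $K$, both parallel to a column
of $S$ and in series with a row of $S$.

\begin{lemma}\label{lem:mono}
If $S$ is well attached to $K$, and $K\subseteq K'$, then $S-K'$ is well
attached to $K'$.
\end{lemma}

\begin{proof}
Suppose that, over $K'$, an element $x\in K'$ is parallel to a column $b$ and in
series with a row $a$, where $a,b\in S-K'$. If $x\in K$, then the same holds
over $K$. If $x$ is a row outside $K$, then $b$ is a loop of $M[K+b]$. If $x$ is
a column outside $K$, then $a$ is a coloop of $M[K+a]$. Each case is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $M[K]$ be $3$-connected with $|K|\ge4$, let $S$ be well attached to $K$, and
let $M'=M[K\cup S]$. Suppose $\lambda_{M'}(X)\le1$ and $|X\cap K|\le1$. Then, in
$M'$, either $X-K$ consists of columns and $r(X)=\lambda(X)$, or $X-K$ consists
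of rows and $r^*(X)=\lambda(X)$.
\end{lemma}

\begin{proof}
The set $K-X$ spans $M[K]$. So if $X-K$ consists of columns, then the complement
of $X$ spans $M'$, and $\lambda(X)=r(X)$. The case of rows is dual. Assume that
$X-K$ contains a column $b$ and a row $a$. If $x\in X\cap K$, then the cases
already proved, applied to $M[K+b]$ and $M[K+a]$, show that $x$ is parallel to
$b$ and in series with $a$ over $K$. So $X\cap K=\emptyset$. But $\{a,b\}$ is
independent and coindependent in $M[K+a+b]$, so $\lambda(X)\ge2$.
\end{proof}

We note some consequences. The matroid $M'$ is connected. A series pair of $M'$
contains a row of $S$ and no column of $S$, and dually for parallel pairs. If
$M'$ has no series pair, then $\si(M')$ is $3$-connected. In particular, $M'$
has no series pair if each row of $S$ is in a triangle with two columns of $S$.

\section{Finding arrays}\label{sec:find}

Until Theorem \ref{thm:barren} is proved, we fix $t\ge1$ and a $3$-connected
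matroid $N$ with at least seven elements. A matroid is \emph{barren} if none of
its minors is an array of order $t$ whose core has an $N$-minor. Minors of
barren matroids are barren, and each result below has a dual, obtained by
replacing $N$ with $N^*$. Given a basis, a set $K$ is a \emph{hub} if $M[K]$ is
$3$-connected and has an $N$-minor. A quantity is \emph{bounded in terms of $k$}
if it is at most a fixed elementary function of $k$, $t$, and $|E(N)|$.

\begin{lemma}\label{lem:rank}
If $M$ is barren and $3$-connected, and has an $N$-minor, then $|E(M)|$ is
bounded in terms of $r(M)$.
\end{lemma}

\begin{proof}
Some spanning restriction with at most $r(M)+|E(N)|$ elements has an $N$-minor.
Theorem \ref{thm:LO2} therefore gives a $3$-connected spanning restriction $M|K$
that has an $N$-minor and bounded size. Put $g=2^{|K|+t}$, and suppose that
$|E-K|\ge g^{r(M)}$. Let $F$ be a minimal flat with $|F-K|\ge g^{r(F)}$. Then
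$r(F)\ge2$, and each flat properly contained in $F$ has fewer than $g^{r(F)-1}$
elements outside $K$. So we can successively choose $b_1,\dots,b_t\in F-K$ such
that a subset of $K\cup\{b_1,\dots,b_{i-1}\}$ spans $b_i$ only if it spans $F$.
For $Y\subseteq K$ and $X\subseteq\{b_1,\dots,b_t\}$ we have
\[r(Y\cup X)=\min\{r(Y)+|X|,\ r(Y\cup F)\}.\]
Thus the $b_i$ are clones in $M|(K\cup\{b_1,\dots,b_t\})$. Every restriction
containing $K$ is $3$-connected, so this matroid is an array, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ramsey}
Let $M$ be barren, let $K$ be a hub, and let $S$ be well attached to $K$. If
$\Omega\subseteq S$ is a set of columns, no two of which are parallel in
$M[K\cup S]$, then $|\Omega|$ is bounded in terms of $|K|$.
\end{lemma}

\begin{proof}
There is a bounded number $q$ such that the columns of $S$ form at most $q$ twin
classes over $K$, and each row $a\in S$ splits each class into at most $q$ twin
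classes over $K+a$. To see this, apply Lemma \ref{lem:rank} to
$\si(M[K\cup(S-B)])$, and to $\si(M[K\cup\Gamma+a])$ for each class $\Gamma$
that $a$ splits. These matroids are $3$-connected by Lemma \ref{lem:conn}. We
choose $q$ so that the dual statements hold as well.

Suppose $\Omega$ is large, and let $\Omega_0$ be a largest twin class in
$\Omega$. While $|\Omega_{i-1}|\ge2$, choose a row $a_i\in S$ that splits
$\Omega_{i-1}$, let $\Omega_i$ be a largest part, and choose
$b_i\in\Omega_{i-1}-\Omega_i$. The rows $a_i$ are distinct, and $a_i$
distinguishes $b_i$ from $b_j$ when $i<j$. Pass to a subsequence in which the
$a_i$ are twins. Colour each triple $i<j<k$ by recording which of $a_i,a_j,a_k$
distinguish which pairs from $b_i,b_j,b_k$, and vice versa. By Ramsey's Theorem
for triples, we may pass to a subsequence of length $\max\{q+2,2t+4\}$ on which
this colour is constant. All this requires only a bounded size of $\Omega$.

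If $k$ lies outside the interval $[i,j]$, then $a_k$ does not distinguish $b_i$
from $b_j$. Otherwise the first or the last row would split a class into more
than $q$ parts. Dually, $b_k$ does not distinguish $a_i$ from $a_j$. Up to
duality, two cases remain.

\smallskip\noindent\textbf{Case I.}
\emph{Whenever $i<j<k$, the row $a_j$ distinguishes $b_i$ from $b_k$.}
Select columns and rows alternately, with strictly increasing indices, and
rename them $b_0,a_0,b_1,\dots,b_t,a_t,b_{t+1}$. Put
$K'=K\cup\{b_0,a_0,b_{t+1}\}$ and $P_i=\{a_i,b_i\}$. For $I\subseteq[t]$,
consider the subsequence that survives in $M[K'\cup P_I]$. Each of its rows
forms a triangle with the columns on either side. Two consecutive rows lie in a
cocircuit whose only other possible element is the column between them, and by
orthogonality this cocircuit is a triad. So the subsequence is a fan.

By Lemma \ref{lem:conn}, $\si(M[K'\cup P_I])$ is $3$-connected, and every
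parallel pair consists of an element $x\in K$ and one of $b_0$ and $b_{t+1}$.
These pairs do not depend on $I$. Indeed, a parallel pair of $M[K']$ extends to
a circuit of $M[K'\cup P_I]$ by adding rows $a_i$ with $i\in I$, and the first
added row would violate orthogonality with the triad that ends at it. Deleting
these elements $x$ from $M[K'\cup P_{[t]}]$ leaves an array whose core has an
$N$-minor.

\smallskip\noindent\textbf{Case II.}
\emph{Whenever $i<j<k$, neither does $a_j$ distinguish $b_i$ from $b_k$, nor
does $b_j$ distinguish $a_i$ from $a_k$.}
Since $a_j$ distinguishes $b_j$ from $b_k$, it also distinguishes $b_j$ from
$b_i$. Discard the last index, and put $P_i=\{a_i,b_i\}$. In the minor on $K$
and all the $P_i$, each $P_i\cup P_j$ is now a circuit. It contains a cocircuit
through $a_i$ and $a_j$, and by orthogonality it equals that cocircuit. The same
is then true in $M[K\cup P_I]$ for all $i,j\in I$. When $|I|\ge2$, this matroid
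has no series or parallel pairs, by orthogonality, and so it is $3$-connected by
Lemma \ref{lem:conn}. Putting two legs into the core, we obtain an array.

In both cases we have contradicted the assumption that $M$ is barren.
\end{proof}

\begin{lemma}\label{lem:paddle}
Let $M$ be barren and let $K$ be a hub. Let $a_1,\dots,a_m\notin K$ be rows that
are not attached to $K$, and let $\{b_1,\dots,b_m\}$ and $\{c_1,\dots,c_m\}$ lie
in two different twin classes of columns over $K$. Suppose that $a_i$ is
adjacent to $b_i$ and $c_i$, and to no other $b_j$ or $c_j$. Then $m$ is bounded
in terms of $|K|$.
\end{lemma}

\begin{proof}
Put $P_i=\{a_i,b_i,c_i\}$ and $A_I=M[K\cup P_I]$. For $i\in I$, the set $P_i$ is
an independent triad of $A_I$, and $A_I\del P_i=A_{I-i}$. We show by induction
that $A_I$ is $3$-connected. Suppose that $\lambda(X)\le1$ and $|X-P_i|\le1$.
The complement of $X$ spans the hyperplane $E(A_I)-P_i$. If $P_i\subseteq X$,
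then $\lambda(X)=r(X)-1\ge2$, which is false. Hence $r(X)=\lambda(X)\le1$, and
it follows that $|X|=\lambda(X)$, as required.

By orthogonality, the circuits through the twins are $\{a_i,b_i,a_j,b_j\}$ and
$\{a_i,c_i,a_j,c_j\}$. The matroid obtained from $A_{[m]}$ by contracting every
$b_i$ and deleting every $a_i$ is loopless, and has $M[K]$ as a spanning
restriction. By Lemma \ref{lem:rank} it has a bounded number of parallel
classes. If $c_i$ and $c_j$ are parallel in it, then $\{b_i,c_i,b_j,c_j\}$ is a
circuit of $A_{[m]}$, again by orthogonality. So $t$ parallel elements $c_i$
would give an array.
\end{proof}

The next lemma shows that hubs can be enlarged cheaply, with no change of basis.

\begin{lemma}\label{lem:hub}
Let $M$ be barren and $3$-connected, let $K$ be a hub, and let $e$ be attached
to $K$. Then $K+e$ is contained in a hub whose size is bounded in terms of
$|K|$.
\end{lemma}

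\begin{proof}
We may assume that $K+e$ is not a hub. By Lemma \ref{lem:conn}, there is a
unique $x\in K$ such that $U=\{x,e\}$ has connectivity one in $M[K+e]$. Put
$W=K-x$. Let $Z\supseteq K+e$ be minimal such that $\kappa(U,W)=2$ in $M'=M[Z]$,
and put $V=Z-(K+e)$.

\begin{claim}
$M'$ is $3$-connected.
\end{claim}

\begin{proof}
Suppose that $\lambda(X)\le1$, $|X\cap K|\le1$, and $|X|>\lambda(X)$. If $X$ had
two elements in $K+e$, they would be $x$ and $e$, contradicting
$\kappa(U,W)=2$. So it has at most one, and such an element has a neighbour
outside $X$. If $\lambda(X)=0$, then $X\subseteq V$ and $Z-X$ contradicts
minimality. So $\lambda(X)=1$, and we can choose $y\in X$, with a neighbour
outside $X$, such that $X-y\subseteq V$. Take $v\in X-y$.

In $M[Z-v]$ some partition $(D,D')$ of connectivity at most one separates $U$
from $W$; say $y\in D$. In that matroid $\lambda(X-v)=1$ and
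$\lambda(D\cap X)\ge1$, so $\lambda(D\cup(X-v))\le1$ by submodularity. As
removing $v$ did not lower the connectivity of $X$, we have $v\in\cl_{M'}(X-v)$
if $v$ is a column, and $v\in\cl^*_{M'}(X-v)$ if $v$ is a row. Thus
$\lambda_{M'}(D\cup X)\le1$. But $D\cup X$ separates $U$ from $W$.
\end{proof}

It remains to bound $k=|V|$, and we may assume $k\ge2$. The sets $D$ with
$U\subseteq D\subseteq Z-W$ and $\lambda_{M'}(D)=2$ are closed under union and
intersection. By the minimality of $Z$, for each $v\in V$ two of these sets
differ only in $v$. So a maximal chain of them grows by one element at a time.
This orders $V$ as $(v_1,\dots,v_k)$ so that
$\lambda_{M'}(U\cup\{v_1,\dots,v_i\})=2$ for all $i$.

More generally, let $(U',s_1,\dots,s_m,W')$ be an ordered partition of $Z$ in
which each $U'\cup\{s_1,\dots,s_i\}$, for $0\le i\le m$, has connectivity two.
Each $s_i$ is either a \emph{guts} element, lying in the closures of both of its
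sides, or a \emph{coguts} element, lying in neither closure and in both
coclosures. Contracting a guts element or deleting a coguts element leaves
$\kappa(U',W')\le1$. The \emph{reduction} of the partition is obtained from $M'$
by deleting the guts elements and contracting the coguts elements. If
$|U'|,|W'|\ge2$, then $\lambda(U')=2$ in the reduction, by Tutte's Linking
Theorem. Call the partition \emph{admissible} if $|U'|=3$ and the reduction has
an $N$-minor.

\begin{claim}
$(U+v_1,v_2,\dots,v_{k-1},W+v_k)$ is admissible.
\end{claim}

\begin{proof}
Its reduction has the reduction of $(U,v_1,\dots,v_k,W)$ as a minor, so it has
$\lambda(W)=2$. By Tutte's Linking Theorem and minimality, $M[Z-v_k]$ is
$M'/v_k$ if $v_k$ is a guts element, and is $M'\del v_k$ otherwise. So
$\lambda(W)=1$ in $M[Z-v_k]$. Removing $v_k$ from the reduction in the same way
leaves $\lambda(W)\ge1$. Hence the reduction and $M[Z-v_k]$ have a common minor
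$M_1$, on a set $W+y$, in which $y$ is neither a loop nor a coloop. Applying
Lemma \ref{lem:same} to the minors $M_1$ and $M[K]$ of $M[Z-v_k]$ gives
$M_1\del y=M[K]\del x$ and $M_1/y=M[K]/x$. Therefore $M_1\cong M[K]$.
\end{proof}

Choose an admissible partition with $m$ as large as possible, so $m\ge k-2$. Let
$S=\{s_1,\dots,s_m\}$ and $K_0=U'\cup W'$, and let $M_0$ be the reduction. Then
$|K_0|\le|K|+3$ and $|W'|\ge4$. By Lemma \ref{lem:same}, subsets of $U'$ and
subsets of $W'$ have the same connectivity in $M_0$ as in $M'$.

We show that $M_0$ is $3$-connected. Suppose that, in $M_0$, we have
$\lambda(X)\le1$, $|X\cap U'|\le1$, and $|X|>\lambda(X)$. Since
$\lambda(X\cup W')=\lambda(U'-X)=2$, submodularity gives
$\lambda(X\cap W')\le\lambda(X)$, and so $|X\cap W'|\le\lambda(X)$. It follows
that $X$ is a parallel or series pair $\{u,w\}$, with $u\in U'$ and $w\in W'$.
If it is parallel, then $w\in\cl_{M'}(U'\cup S)$ and $M_0\del w$ has an
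$N$-minor, so we can append $w$ to the sequence as a guts element. The series
case is dual. Both contradict the choice of $m$.

A circuit of $M'$ inside $S$ has at least two guts elements, since its first and
last elements are not coguts elements. Dually, a cocircuit inside $S$ has at
least two coguts elements. So the coguts elements and a basis of $M_0$ form a
basis of $M'$. Relative to this basis, $M'[K_0]=M_0$, the guts elements are
columns, and every element of $S$ is attached to $K_0$.

Each guts element is spanned by $U'$ and the coguts elements, and also by $W'$
and the coguts elements. So if $z\in K_0$ is parallel over $K_0$ to a column of
$S$, then $z$ is in the closures of both $U'$ and $W'$ in $M_0$. If $z$ is also
in series with a row of $S$, then it is in both coclosures, and moving $z$
across $(U',W')$ gives a $2$-separation of $M_0$. Hence $S$ is well attached to
the hub $K_0$. As $M'$ is simple and cosimple, Lemma \ref{lem:ramsey} and its
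dual bound $m$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $M$ be barren and $3$-connected, and let $K$ be a hub. The number of rows
attached to $K$ is bounded in terms of $|K|$.
\end{lemma}

\begin{proof}
Let $H$ consist of $K$ and the rows attached to $K$. Then $M[H]=M|H$, and this
matroid has no coloops. Replace $M$ by a minimal $3$-connected minor that has
$M|H$ as a restriction, and replace $B$ by a basis of that minor containing
$B\cap H$. This changes neither $M[K]$ nor the set of rows attached to $K$.

\begin{claim}\label{cl:triad}
Each row $e\notin H$ is in a triad $T_e$ with two elements of $H$.
\end{claim}

\begin{proof}
As $e\notin\cl(H)$, we can choose $\si(M/e)$ to have $M|H$ as a restriction. By
minimality and Bixby's Lemma, $\co(M\del e)$ is $3$-connected. Since $M|H$ has
no coloops, a series class of $M\del e$ that meets $H$ lies inside $H$. If no
series pair lay inside $H$, then $\co(M\del e)$ would have $M|H$ as a
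restriction, contradicting minimality.
\end{proof}

For a set $Y$ of columns containing $K-B$, put $M_Y=M|(B\cup Y)$. Call $Y$
\emph{good} if $M_Y$ has no partition into two dependent sets with connectivity
at most one. In that case $\co(M_Y)$ is $3$-connected. If $Z\supseteq K$ is a
hub, then $Z-B$ is good. Indeed, the rows outside $Z$ that are not attached to
$Z$ are coloops of $M_{Z-B}$, and Lemma \ref{lem:conn} applies to the others.

Let $Y$ be good, and let $Q$ be the set of coloops of $M_Y$, so that
$Q\subseteq B-H$. By a \emph{class} we mean a series class of $M_Y\del Q$. A
column $b\notin Y$ is \emph{local} for $Y$ if $b\in\cl(J\cup Q)$ for some class
$J$.

\begin{claim}\label{cl:chain}
If $Y\subsetneq Y'$ are good, then some $b\in Y'-Y$ is not local for $Y$, and
$Y+b$ is good.
\end{claim}

\begin{proof}
For $e\in Q$, the triad $T_e$ is a union of cocircuits of $M_Y$, so $T_e-e$ is a
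series pair. For each class $J$, let $Q_J=\{e\in Q:T_e-e\subseteq J\}$. These
sets partition $Q$. By orthogonality, a column outside $Y$ that is in
$\cl(J\cup Q)$ is in $\cl(J\cup Q_J)$. Suppose that every $b\in Y'-Y$ is local,
and assign it to such a class. Take a class $J$ with an assigned column, and let
$X$ consist of $J\cup Q_J$ and the columns assigned to $J$. Then
$\lambda_{M_{Y'}}(X)=\lambda_{M_Y}(J\cup Q_J)\le1$. The set $X$ is dependent,
and so is its complement, because $r^*(M_Y)\ge2$. This is impossible, as $Y'$ is
good.

So some $b\in Y'-Y$ is not local. Suppose that $(X,X')$ shows that $Y+b$ is not
good, where $b\in X$. As $Y$ is good, $X-b$ is independent. Hence
$b\in\cl(X-b)$, and $r^*_{M_Y}(X-b)=\lambda_{M_Y}(X-b)\le1$. So
$X-b\subseteq J\cup Q$ for some class $J$, a contradiction.
\end{proof}

\begin{claim}\label{cl:local}
If $Y$ is good, then the number of columns outside $Y$ that are not local for
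$Y$ is bounded in terms of $|K|+|Y|$.
\end{claim}

\begin{proof}
Let $\Omega$ be the set of these columns. Each class has at most one element in
$K\cup Y$, so there is a set $K_Y\supseteq K\cup Y$ with exactly one element in
each class. Then $M[K_Y]=\co(M_Y)$, so $K_Y$ is a hub, and its size is bounded
by the dual of Lemma \ref{lem:rank}. The rows outside $K_Y\cup Q$ are attached
to $K_Y$, and two of them are twins exactly when they are in the same class. By
Claim \ref{cl:triad} and orthogonality, no two elements of $\Omega$ are parallel
in $M/Q$.

Let $Z$ be obtained from $K_Y$ by adding at most two rows outside $Q$. Then
$M[Z]$ is simple, and $Z$ is contained in a bounded hub, by Lemma \ref{lem:hub}.
Lemmas \ref{lem:mono} and \ref{lem:ramsey} now give the following.
\begin{enumerate}[(a)]
\item If $S$ is well attached to $Z$, then the columns of $S$ meet a bounded
number of parallel classes of $M[Z\cup S]$.
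\item A bounded number of members of $\Omega$ are attached to $Z$ without being
parallel, over $Z$, to an element of $Z$.
\end{enumerate}
To obtain (b) from (a), let $S$ consist of these members and all rows outside
$Z\cup Q$.

Now let $Z=K_Y+a$, where $a$ is any row outside $Q$. Take $x\in Z$, let $J$ be
its class, and let $\Omega_x$ be the set of members of $\Omega$ that are
parallel to $x$ over $Z$. Let $S$ consist of $\Omega_x$ and the rows outside
$Z\cup Q\cup J$. None of these rows is in series with $x$ over $Z$, so $S$ is
well attached to $Z$. By (a), $\Omega_x$ splits into a bounded number of
parallel classes in $M[Z\cup S]$. Let $\Omega'$ be one of them, and take
$b\in\Omega'$. As $b\notin\cl(J\cup Q)$, it is not parallel to $x$ in
$M[Z\cup S]$. So $\{b,x,a'\}$ is a triangle of $M[Z+a'+b]$ for some row
$a'\in S$. Then $b$ is parallel, over $Z+a'$, to no element of $Z+a'$, and the
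same holds for every member of $\Omega'$. Thus (b) bounds $|\Omega'|$.

Together with (b), this shows that a bounded number $d$ of members of $\Omega$,
at most, are attached to $K_Y+a$. In particular, at most $d$ are attached to
$K_Y$, and each row outside $Q$ has at most $d$ neighbours in $\Omega$.

Each $b\in\Omega$ that is not attached to $K_Y$ has neighbours $a_b$ and $a'_b$
in two different classes, since it is not local. A fraction $|K_Y|^{-2}$ of
these columns use the same ordered pair of classes. Draw an arc from $b$ to $b'$
if $b'$ is adjacent to $a_b$ or $a'_b$. Out-degrees are at most $2d$, so a
further fraction $1/(4d+1)$ of the columns span no arc. The dual of Lemma
\ref{lem:paddle} bounds the number of these.
\end{proof}

Let $b\notin K$ be a column. Its fundamental circuit contains a row of $H$, by
Claim \ref{cl:triad} and orthogonality. Two applications of Lemma \ref{lem:hub}
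put $K+b$ inside a hub of bounded size, say at most $\ell$. So $b$ is in a good
set of size at most $\ell$. By Claim \ref{cl:chain}, that set can be reached
from $K-B$ through good sets, by adding one non-local column at a time. By Claim
\ref{cl:local} there is a bounded number of choices at each step. Hence $r^*(M)$
is bounded, and the dual of Lemma \ref{lem:rank} bounds $|E(M)|$.
\end{proof}

\begin{theorem}\label{thm:barren}
If $M$ is barren and $3$-connected, and has an $N$-minor, then $|E(M)|$ is at
most an elementary function of $t$ and $|E(N)|$.
\end{theorem}

\begin{proof}
Choose $B$ and $K$ so that $M[K]\cong N$. By Theorem \ref{thm:LO1} and duality,
it suffices to bound the size of a circuit $C$ that meets $K$. Let $H$ consist
of $K$ and the rows attached to $K$. By Lemma \ref{lem:rows}, $|H|$ is bounded.
Extend $B\cap H$ to a basis of $H\cup C$, and then to a basis of $M$, and work
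relative to this new basis. Then $K$ is still a hub, and $C$ has at most
$r(H)+1$ columns, because $r(H\cup C)\ge|C|-1$.

Since $C-H$ is independent, each column $b\in C$ is in $K$ or is adjacent to a
row of $H$. So $b$ lies in a bounded hub, by Lemma \ref{lem:hub}, and has a
bounded number of neighbours, by Lemma \ref{lem:rows}. By orthogonality, every
row of $C$ is adjacent to a column of $C$. Thus $|C|$ is bounded.
\end{proof}

We finish this section by shrinking the core. Here $N$ need not be
$3$-connected.

\begin{lemma}\label{lem:core}
Let $A$ be an array of order $t+2$ whose core has a minor $N$ with $n\ge4$
elements. Some minor of $A$ is an array of order $t$ whose core has an $N$-minor
and at most $28(n+6)$ elements, or at most $n+168$ if $N$ is $3$-connected.
\end{lemma}

\begin{proof}
Dualize if necessary so that $A$ is of one of the four kinds in the definition.
Put $I_0=\{1,t+2\}$ and $S_0=P_{I_0}$, so $2\le|S_0|\le6$. Let $M_0$ be a minor
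of $A_{I_0}$ on $E(N)\cup S_0$ that has $N$ as a minor. If $N$ is $3$-connected,
then $M_0$ is built from at most seven $3$-connected matroids. Theorem
\ref{thm:LO2} gives a $3$-connected matroid $A_{I_0}/C\del D$ of the required
size that has $M_0$ as a minor; we take $D$ coindependent. This will be the new
core. For $I\supseteq I_0$, put $A'_I=A_I/C\del D$ and $S=P_I$. We must show
that $A'_I$ is $3$-connected, and that its petals keep their structure.

Suppose $S$ is a set of clones. It remains so in $A'_I$. No $b_i$ is a coloop of
$A_{I_0+i}$, so $A_{I_0}$ spans $A_I$, and $A'_{I_0}$ is a spanning restriction
of $A'_I$. An automorphism moves any two elements of $A'_I$ into this
restriction. So $A'_I$ is simple, and hence $3$-connected.

In the other three cases, the given circuits and cocircuits show that
$\lambda(S)\le2$ in $A_I$. Since $\lambda(S_0)\ge2$ in $A'_{I_0}$, we have
$\lambda(S)=2$ in both $A_I$ and $A'_I$, and Lemma \ref{lem:same} preserves the
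structure. Suppose that, in $A'_I$, we have $\lambda(X)\le1$ and
$|X|>\lambda(X)$, where $X$ has at most one element in $A'_{I_0}$. Then
$\lambda(X\cup S)\ge2$, so $\lambda(X\cap S)\le\lambda(X)$. As $A_I$ is
$3$-connected, $|X\cap S|\le\lambda(X)$. Thus $X$ is a series or parallel pair
consisting of an element outside $S$ and an element $p\in S-S_0$. But $p$ is in
a circuit and a cocircuit that lie inside $S$, contradicting orthogonality.
\end{proof}

\section{Creating bigger structures}\label{sec:grow}

Throughout this section $n\ge4$ and $w=\lfloor n/2\rfloor$. We say that $M'$
\emph{imitates} $M$ if every minor of $M'$ with at most $n$ elements is
isomorphic to a minor of $M$.

A \emph{face} of a set function $\rho$ is a function
$X\mapsto\rho(X\cup C)-\rho(C)$ on the subsets of $Z$, where $C$ and $Z$ are
disjoint. Its \emph{size} is $|Z|$. The faces of a rank function are the rank
functions of the minors.

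\begin{lemma}\label{lem:face}
Suppose that $\rho(\emptyset)=0$, and that every face of $\rho$ of size at most
$n$ is isomorphic to a face of $r_M$. Then $\rho$ is the rank function of a
matroid that imitates $M$.
\end{lemma}

\begin{proof}
The conditions $\rho(X+e)-\rho(X)\in\{0,1\}$ and
$\rho(X+e)+\rho(X+f)\ge\rho(X+e+f)+\rho(X)$ characterize rank functions, and
involve only faces of size at most two.
\end{proof}

\begin{lemma}\label{lem:three}
Let $P_1,P_2,P_3$ be disjoint subsets of $E(M)$ whose union misses at least
three elements. If $M$ has a $3$-connected minor on each $E(M)-P_i$, then $M$ is
$3$-connected.
\end{lemma}

\begin{proof}
Fix three missed elements. Suppose that $\lambda(X)\le1$, and that $X$ contains
at most one of them. Then $|X-P_i|\le\lambda(X)$ for each $i$. Any two elements
avoid some $P_i$, so $|X|\le\lambda(X)$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $M$ be $3$-connected, with one of the structures {\rm(i)--(iii)} of Theorem
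{\rm\ref{thm:main}}. Then $M$ is a proper minor of a $3$-connected matroid $M^+$
that imitates $M$ and has a structure of the same kind.
\end{lemma}

\begin{proof}
(i) For $Y\subseteq E-S$ and $X\subseteq S$, the rank of $Y\cup X$ depends only
on $Y$ and $\min\{|X|,r(S)\}$. Add an element to $S$, and define $\rho$ by the
same rule. A face is unchanged if we reduce $C\cap S$ to at most $r(S)$
elements. So each face of size at most $n$ uses at most $r(S)+n$ clones, and is
a face of $r_M$. Lemma \ref{lem:face} gives $M^+$. Deleting any one clone
returns $M$, so Lemma \ref{lem:three} applies.

(ii) By duality, assume the fan starts with a triangle $T=\{x_1,x_2,x_3\}$. Let
$M^+=P_T(M(K_4),M)\del x_2$. By \cite[Section 3]{HMZ}, this matroid is
$3$-connected, and has a fan obtained by replacing $x_2$ with the three new
elements. Contracting the first of these and deleting the second gives a copy of
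$M$. Call the elements in even positions of the new fan \emph{rims}, and the
others \emph{spokes}. Contracting a rim makes the spokes beside it parallel, and
deleting a spoke puts the rims beside it in series. Therefore contracting any
rim and deleting a spoke next to it gives a copy of $M$.

Let $M^+/C\del D$ have at most $n$ elements. The fan has at least $6n+6$
elements, so six consecutive ones lie in $C\cup D$. These include consecutive
elements $a,b,a',b',a''$, where $a$ is a rim. If $b\in D$, then $a$ and $a'$ are
in series in $M^+\del b$, and we can assume that one of them is in $C$. The case
$b'\in D$ is the same. If $b,b'\in C$, then the triangle $\{b,a',b'\}$ lets us
instead contract $a'$ and $b'$ and delete $b$. In each case the minor is
isomorphic to a minor of $M$.

(iii) For $X\subseteq E$, let $j(X)$ be the number of triads of the paddle that
meet $X$. The \emph{type} of $X$ at a triad is the subset of $\{a,b,c\}$
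recording the intersection. Let $\mathcal T(X)$ be the set of types of size at
least two that occur, so $|\mathcal T(X)|\le4$. Suppose we add to $X$ a subset
of a triad that $X$ misses, where this subset is a singleton or has a type in
$\mathcal T(X)$. The triads and the $4$-element circuits show that the rank
rises by exactly one. As there are at least eight triads, such moves and their
inverses connect any two sets that have the same $\mathcal T$ and agree outside
the paddle. Hence $r(X)-j(X)$ depends only on these data.

Add a triple to the paddle, and define $\rho$ by the same rule. In a face of
size at most $n$, at most $n$ triples meet $Z$. Of the others, $C$ need only
meet one for each type of size at least two. So the face uses at most $n+4$
triples, and is a face of $r_M$. Lemma \ref{lem:face} gives $M^+$, in which the
triples form a paddle. Deleting any one of them returns $M$, so Lemma
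\ref{lem:three} applies.
\end{proof}

Now let $P_1,\dots,P_t$ be a spike-like family in $M$, where $t\ge3$. Put
$S=P_{[t]}$ and $K=E-S$. For $X\subseteq E$, let $Y=X\cap K$, and let $j(X)$ be
the number of legs that meet $X$. Then
\begin{equation}\label{eq:rank}
r(X)-j(X)=\begin{cases}
r(Y)&\text{if $X$ misses a leg and contains none,}\\
r(Y\cup P_1)-1&\text{if $X$ misses a leg and contains a leg,}\\
r(Y\cup S)-t&\text{if $X$ misses no leg and contains a leg,}\\
r(Y)-1&\text{if $X\cap S=T_I$ and $Y\in\pi_I$,}\\
r(Y)&\text{if $X\cap S=T_I$ and $Y\notin\pi_I$.}
\end{cases}
\end{equation}
Indeed, if a set misses two legs, then adding an element of one of them raises
its rank. If a set contains a leg, then it spans every leg that it meets. These
facts also give $r(Y\cup P_i)=r(Y\cup P_i\cup P_k)-1=r(Y\cup P_k)$ for $i\ne k$.

Let $\sigma=(\sigma_0,\dots,\sigma_u)$ be a sequence of profiles, with $u\ge1$.
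Define $\rho_\sigma$, on $K$ together with $u$ legs, by \eqref{eq:rank}: keep
the values on the right as they are in $M$, but replace $\pi_I$ with
$\sigma_{|I|}$. Say that $\sigma$ is \emph{realized} in $M$ if, whenever
$d\le w$ and $j+d\le u$, there are disjoint sets $I,J\subseteq[t]$ with $|J|=d$
and
\[\pi_{I\cup J'}=\sigma_{j+|J'|}\quad\text{for all }J'\subseteq J.\]

\begin{lemma}\label{lem:spike}
If $t\ge n+2$ and $\sigma$ is realized in $M$, then $\rho_\sigma$ is the rank
function of a matroid $M_\sigma$ that imitates $M$. If $u\ge3$, then its legs
form a symmetric spike-like family with profiles $\sigma$, and removing any one
leg gives a copy of $M_{(\sigma_0,\dots,\sigma_{u-1})}$.
\end{lemma}

\begin{proof}
Consider a face given by $C$ and $Z$, where $|Z|\le n$. We find it in $M$,
keeping $C\cap K$ and $Z\cap K$ as they are.

First suppose that some leg disjoint from $Z$ is missed by $C$ or contained in
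$C$. Copy into $M$ the legs that meet $Z$, along with their intersections with
$C$ and $Z$. At least two legs of $M$ remain. Choose $C$ on them so that it
misses one exactly if the original $C$ misses a leg disjoint from $Z$, and
likewise for containing one. Only the first three lines of \eqref{eq:rank}
arise, and the two faces agree.

Otherwise $C$ has exactly one element in each leg disjoint from $Z$. Let
$d\le w$ legs lie inside $Z$. In each other leg, \emph{mark} the element in $C$
if there is one, and the element in $Z$ if not. Let $j$ be the number of marked
elements of the form $b_i$, and take $I$ and $J$ as in the definition. Send the
$d$ legs to those indexed by $J$, respecting the letters $a$ and $b$. Send the
other legs that meet $Z$ to distinct legs of $M$ outside $J$, so that marked
elements go into $T_I$. From each remaining leg of $M$, put its element of $T_I$
into $C$. Corresponding sets now fall under the same line of \eqref{eq:rank},
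and the faces agree.

Lemma \ref{lem:face} gives $M_\sigma$. The other assertions can be read from
\eqref{eq:rank}.
\end{proof}

\begin{corollary}\label{cor:recur}
A $3$-connected matroid $M$ with an $n$-recurrent spike-like family is a minor
of arbitrarily large $3$-connected matroids that imitate $M$.
\end{corollary}

\begin{proof}
Let the last $w$ terms of $(\pi_0,\dots,\pi_t)$ also occur $p$ places earlier.
Extend the sequence by $\pi_j=\pi_{j-p}$ for $j>t$. Each block of at most $w+1$
terms occurs in the original sequence, so each initial segment is realized in
$M$. Now $M=M_{(\pi_0,\dots,\pi_t)}$, and the result follows by induction from
Lemmas \ref{lem:spike} and \ref{lem:three}.
\end{proof}

To find realized sequences we use the argument of Erd\H os and Rado \cite{ER}.

\begin{lemma}\label{lem:ER}
Let $T\ge L\ge2$ and $t\ge\exp^w((T+3)^{T+3})$. If $\chi$ colours the subsets of
$[t]$ with $L$ colours, then there are $y_1<\dots<y_T$ such that
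\[\chi(\{y_1,\dots,y_j\}\cup J)=\chi(\{y_1,\dots,y_{j+|J|}\})\]
whenever $J\subseteq\{y_{j+1},\dots,y_T\}$ and $|J|\le w$.
\end{lemma}

\begin{proof}
Let $m\ge T+3$. Any pool of $2^{m^{T+2}}$ elements contains an $m$-set $Y$ with
the following property: for each $I\subseteq Y$ with $|I|<T$, the colour
$\chi(I+y)$ has the same value, $\chi_1(I)$ say, for all $y\in Y$ beyond $I$. To
find $Y$, choose its elements one at a time. Before each choice, split the pool
by the colours $\chi(I+y)$, over the at most $m^T$ relevant sets $I$ of chosen
elements. Keep a largest part, and take out its least element. A pool of size
$(2L^{m^T})^m\le2^{m^{T+2}}$ suffices.

Repeat this inside $Y$ with $\chi_1$, defined arbitrarily where it is undefined,
and so on for $w$ rounds. In the final set, $\chi(I\cup J)=\chi_{|J|}(I)$
whenever $J$ lies beyond $I$, $|J|\le w$, and $|I\cup J|\le T$. Put $m_0=T+3$
and $m_{i+1}=2^{m_i^{T+2}}$. Then $m_{i+1}^{T+3}\le2^{m_i^{T+3}}$, so
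$m_w\le t$, as required.
\end{proof}

\begin{lemma}\label{lem:certificate}
Let $A$ be a spike-like array whose core has $k$ elements. Put $L=2^{2^k}$ and
$T=L^w+n+2$. If $A$ has order at least $\exp^w((T+3)^{T+3})$, then there is a
$3$-connected matroid with at most $k+2T$ elements that imitates $A$, has the
core of $A$ as a minor, and has an $n$-recurrent spike-like family.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ER} to the colouring $I\mapsto\pi_I$, and put
$\sigma_j=\pi_{\{y_1,\dots,y_j\}}$. Then $(\sigma_0,\dots,\sigma_T)$ is realized
in $A$. Two of the blocks of $w$ terms that end at positions $n+2,\dots,T$ are
equal. Let the later one end at $u$, and put $\sigma=(\sigma_0,\dots,\sigma_u)$.
By Lemma \ref{lem:spike}, $M_\sigma$ imitates $A$, and its legs are
$n$-recurrent. As $w\ge2$, equation \eqref{eq:rank} gives
$M_{(\sigma_0,\sigma_1,\sigma_2)}\cong A_{\{y_1,y_2\}}$. This matroid is
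$3$-connected and has the core as a minor. By Lemma \ref{lem:three} and
induction, the same is true of $M_\sigma$.
\end{proof}

\section{Large finite families}\label{sec:large}

In this section a \emph{spike} is a matroid whose ground set is partitioned by a
spike-like family with at least six legs. Index the legs by a set $\Lambda$, and
let $\cD=\{I\subseteq\Lambda:T_I\text{ is dependent}\}$. Every family $\cD$ in
which no two sets differ in exactly one element arises from a spike
\cite[Proposition 1.5.17]{Oxley}. So spikes can encode set systems, a well-known
source of examples (see \cite{Gee08}).

Spikes are $3$-connected. Indeed, by \eqref{eq:rank} and its dual, if $X$ misses
a leg then $\lambda(X)$ is the number of legs that meet $X$ once, plus two if
$X$ contains a leg. If $X$ and its complement both meet every leg, then
$\lambda(X)\ge|\Lambda|-2$.

For $F,Z\subseteq\Lambda$ with $|Z|\ge6$, the \emph{subcube} with base $F$ and
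directions $Z$ is obtained by contracting the elements of $T_F$ in the legs
outside $Z$, and deleting their partners. It is a spike whose dependent
transversals correspond to the sets $I\subseteq Z$ with $F\sd I\in\cD$.

\begin{lemma}\label{lem:spikeminor}
Let $M'=M/C\del D$ be a $3$-connected minor, with at least $12$ elements, of a
spike $M$. Call a leg of $M$ \emph{whole} if it lies in $E(M')$.
\begin{enumerate}[\rm(i)]
\item All but at most two elements of $M'$ are in whole legs, and these legs
form a spike-like family in $M'$. A circuit or cocircuit of $M'$ with at most
four elements meets no whole leg in exactly one element.
\item If $M'$ is a spike, then its legs are the whole legs, and every other leg
meets both $C$ and $D$. Thus $M'$ is a subcube.
\end{enumerate}
\end{lemma}

\begin{proof}
Two elements whose partners are in $C$ form a dependent set of $M'$, and dually
for $D$. So at most two elements are outside whole legs, and at least five legs
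are whole. The union of two whole legs is dependent and codependent, so it has
connectivity two in $M'$, and Lemma \ref{lem:same} applies. By orthogonality, a
circuit or cocircuit that meets a whole leg once meets every whole leg. This
proves (i).

By (i), a spike has no circuit or cocircuit with fewer than four elements, and
its legs are the two-element intersections of its $4$-element circuits. If a leg
$P$ met $C$ but not $D$, then $P-C$ and a whole leg would form a dependent set
of $M'$ with at most three elements. Now (ii) follows by duality.
\end{proof}

The next lemma is the standard colouring of shift graphs \cite{EH}, and the
proof is that of Cole and Vishkin \cite{CV}.

\begin{lemma}\label{lem:shift}
Let $k\ge1$ and $s\ge2$. The $k$-subsets of an ordered set of size
$\exp^{k-1}(s)$ can be coloured with $4s$ colours so that, in each $(k+1)$-set,
the first $k$ and the last $k$ elements receive different colours.
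\end{lemma}

\begin{proof}
The case $k=1$ is clear. Take a colouring for the pair $(k,2^s)$, and write its
$4\cdot2^s\le2^{2s}$ colours as binary strings of length $2s$. For a
$(k+1)$-set, compare the strings of its first $k$ and last $k$ elements. Colour
the set by the first position where they differ, and the bit of the former
string there. This is a colouring for the pair $(k+1,s)$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $n$ is sufficiently large, then $h(n)\ge\exp^{\lfloor n/2\rfloor-9}(n)$.
\end{theorem}

\begin{proof}
Put $k=\lfloor n/2\rfloor-7$, $s=\lceil\log_2n\rceil$, and $q=4s+2$. By Lemma
\ref{lem:shift}, there is a set $V$ with $|V|\ge\exp^{k-2}(n)$, and a colouring
$\gamma$ of its $k$-subsets by $\{2,\dots,q-1\}$, with no monochromatic
$(k+1)$-set. Let $G_1,\dots,G_q$ be disjoint sets, disjoint from $V$, where
$|G_1|=5$, $|G_q|=6$, and the others have size $4$. Put
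$D_i=G_1\cup\dots\cup G_i$ for $0\le i\le q$, and let $\Lambda=D_q\cup V$. Let
$\cD$ consist of the sets $D_i\cup I$, for $0\le i\le q$ and $I\subseteq V$,
such that
\[|I|\in\{0,3\},\qquad\text{or}\qquad|I|=k\text{ and }\gamma(I)>i.\]
Let $M$ be the corresponding spike. Fix a $4$-set $V_0\subseteq V$, and let $N$
be the subcube with base $\emptyset$ and directions $D_q\cup V_0$. Then
$|E(N)|=O(\log n)$. Let $\cE$ consist of $N$ and all matroids with at most $n$
elements that are not isomorphic to minors of $M$. Then $M$ is an exception of
$\{N\}$, and it suffices to show that $\{N\}$ is superfluous.

Suppose it is not. By Theorem \ref{thm:array}, whose proof in the next section
uses only Section \ref{sec:find}, there are arrays of every order that imitate
$M$, and whose cores have an $N$-minor and at most $|E(N)|+168$ elements.

\begin{claim}
Some spike $A'$ imitates $M$ and has the following properties. Its legs are
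indexed by $D_q\cup V_0\cup J$, where $|J|=k+1$. Its family $\cD'$ agrees with
$\cD$ on the subsets of $D_q\cup V_0$, and is invariant under permutations of
$J$.
\end{claim}

\begin{proof}
Take one of these arrays, of very large order. Removing all but six petals
leaves at most $n$ elements, and hence gives a $3$-connected minor of $M$. Apply
Lemma \ref{lem:spikeminor}(i) to it. Every triangle or triad contains one of at
most two elements, so the petals form neither a fan nor a paddle. Among six
clones, two would be in different whole legs, and swapping them would give a
$4$-element circuit meeting a whole leg once. So the array is spike-like.

By Ramsey's Theorem we can remove petals to get an array $A$, of order $k+1$,
whose family is symmetric. By \eqref{eq:rank}, the permutations of the petals
are automorphisms. Identify $A_{[6]}$ with a minor of $M$. At least three of its
petals lie in the union of the whole legs. Their pairwise unions are $4$-element
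circuits, so these petals are legs of $M$. We may assume they are $P_1$, $P_2$,
and $P_3$.

Delete and contract core elements of $A$ so that the core becomes $N$, and call
the result $A'$. Then $A'_{[3]}$ is a minor of $M$, and removing its three
petals gives $N$. By Lemma \ref{lem:spikeminor}(ii), applied to this copy of
$N$, the matroid $A'_{[3]}$ is a subcube of $M$. Its legs are $P_1$, $P_2$,
$P_3$, and the legs of $N$. So the union of all the petals still has
connectivity two in $A'$, and they remain a spike-like family, by Lemma
\ref{lem:same}.

Let $X$ be the union of two legs of $A'_{[3]}$ other than $P_3$. Then $X$
extends to a circuit of $A'$ by adding elements $a_i$ with $i>3$. Orthogonality
with $P_3\cup P_i$ shows that none is added. Dually, $X$ is a cocircuit of $A'$.
By symmetry, $A'$ is a spike, and the claim follows.
\end{proof}

Call a pair $(F,Z)$ \emph{anchored} in a family if $|Z|\ge4$, and the family
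contains $F$ and contains $F\sd I$ for every $3$-subset $I$ of $Z$. Two members
of $\cD$ that differ in exactly three elements have the form $D_j$ and
$D_j\cup I$, with $I\subseteq V$. So if $(F,Z)$ is anchored in $\cD$, then
$F=D_j$ for some $j$, and $Z\subseteq V$.

Since $A'$ imitates $M$, Lemma \ref{lem:spikeminor}(ii) gives the following. For
each subcube of $A'$ with base $F$ and directions $Z$, where $|Z|\le n/2$, there
are an injection $\varphi\colon Z\to\Lambda$ and a set $F'\subseteq\Lambda$ such
that
\[F\sd I\in\cD'\iff F'\sd\varphi(I)\in\cD\qquad\text{for all }I\subseteq Z.\]

First take $F=\emptyset$ and $Z=D_q\cup V_0\cup I$, where $I$ is a $3$-subset of
$J$. Each $(D_i,V_0)$ is anchored in $\cD'$, so the sets $F'\sd\varphi(D_i)$ are
$D_0,\dots,D_q$ in some order. Hence $\varphi(D_q)=D_q$, and
$\varphi(I)\subseteq V$. It follows that $D_i\cup I\in\cD'$. Thus each $(D_i,J)$
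is anchored in $\cD'$.

By symmetry, for each $i$, either all or none of the sets $D_i\cup I$ are in
$\cD'$, as $I$ ranges over the $k$-subsets of $J$. Call $i$ \emph{full} if all
are. For $1\le i\le q$, take $F=D_{i-1}$ and $Z=G_i\cup J$, so that
$|Z|\le k+7\le n/2$. Anchoring shows that $\varphi(J)\subseteq V$, and that $F'$
and $F'\sd\varphi(G_i)$ are among $D_0,\dots,D_q$. They differ in $|G_i|<8$
elements. So they are $D_{j-1}$ and $D_j$ in some order, where $|G_j|=|G_i|$.

If $i=1$, then $j=1$, and $0$ is full because $\gamma\ge2$. If $i=q$, then
$j=q$, and $q$ is not full because $\gamma\le q-1$. So, for some $i$, exactly
one of $i-1$ and $i$ is full. For that $i$, every $k$-subset of $\varphi(J)$ has
colour $j$. This contradicts the choice of $\gamma$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem {\rm\ref{thm:array}}]
We may assume $|E(M)|\ge7$. By Theorem \ref{thm:LO2}, $M$ has a $3$-connected
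minor $N'$ with an $N$-minor, where $7\le|E(N')|\le28\max\{n,7\}$. Apply Theorem
\ref{thm:barren} with $N'$ and $t+2$, and then apply Lemma \ref{lem:core} with
$N$.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:size}}]
Suppose that an exception $M$, or its dual, has one of the four structures. By
Lemma \ref{lem:grow}, Corollary \ref{cor:recur}, and duality, $M$ is a minor of
arbitrarily large $3$-connected matroids that imitate $M$. These have a minor in
$\cE'$, and none in $\cE-\cE'$. So $\cE'$ is not superfluous.

For the converse, put $k=28(n+6)$ and $w=\lfloor n/2\rfloor$. Define $T$ as in
Lemma \ref{lem:certificate}, and let $t=\exp^w((T+3)^{T+3})$. Suppose $\cE'$ has
an exception with at least $f(n,t)$ elements. Choose an $n$-element minor $N$ of
it that has a minor in $\cE'$. By Theorem \ref{thm:array}, $\ex(\cE-\cE')$
contains an array $A$ of order $t$ whose core has an $N$-minor and at most $k$
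elements. After dualizing if necessary, $A$ is of one of the four kinds, and
every $A_I$ is an exception.

If the petals are clones, then the core spans them, and keeping $k+n$ petals
gives (i). If they form a fan, then keeping $3n+2$ petals gives (ii). If they
form a paddle, then keeping $n+4$ petals gives (iii). In these cases the
exception has $O(n)$ elements. Otherwise Lemma \ref{lem:certificate} gives an
exception that satisfies (iv) and has at most $k+2T=2^{2^{O(n)}}$ elements. To
decide whether $\cE'$ is superfluous, it therefore suffices to examine all
matroids up to this size. This proves Theorem \ref{thm:main}.

We have also shown that every exception of a superfluous subset has fewer than
$f(n,t)$ elements. Since $f$ is elementary, and $(T+3)^{T+3}$ is elementary in
$n$, we have $f(n,t)\le\exp^{w+c}(n)$ for a constant $c$. Together with Theorem
\ref{thm:lower}, this proves Theorem \ref{thm:size}.
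\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:field}}]
Consider a spike-like family with $(q-1)(n+q)$ legs, in a matroid represented
over $\GF(q)$. The lines spanned by the legs meet pairwise, and no three are
coplanar. So they pass through a common point $z$, which is not on the ground
set of any leg. For $j\ge2$, let $g_j$ be a linear functional whose support is
the cocircuit $P_1\cup P_j$. It vanishes on a third leg, and hence on $z$. After
scaling, $g_j(a_1)=-1$, $g_j(a_j)=1$, and $b_i=a_i+\beta_iz$ for all $i$, with
$\beta_i\ne0$. Put $g_1=0$. Then $g_i-g_j$ is $1$ on $P_i$, is $-1$ on $P_j$,
and is zero on all other elements.

Choose a set $J$ of $n+q$ indices on which $\beta_i$ has a constant value
$\beta$, and consider the family of these legs. Let $Y$ avoid them. By the
functionals $g_i-g_j$, a linear combination of $T_I$ that lies in the span of
$Y$ has equal coefficients. So $Y\in\pi_I$ exactly when
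$\sum_{i\in J}a_i+|I|\beta z$ is in the span of $Y$. Thus $\pi_I$ depends only
on $|I|$ modulo the characteristic, and the family is $n$-recurrent.

The preceding proof now applies with $t=\max\{k+n,(q-1)(n+q)\}$, and without
Lemma \ref{lem:certificate}.
\end{proof}

Theorem \ref{thm:array} does not involve $\cE$, so it also says something about
infinite sets of excluded minors. If $\cE$ is arbitrary and $\cE'$ is finite,
then $\cE'$ fails to be superfluous exactly when $\ex(\cE-\cE')$ contains arrays
of every order whose cores have a minor in $\cE'$. We have not tried to optimize
the constants in Theorems \ref{thm:main} and \ref{thm:array}, and we have not
carried out the resulting test on any particular list of excluded minors.

\end{document}
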